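# Efficiency in Every Equilibrium without Money or Priors: Compensating the Victims of Lies via Costly Audits

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the repeated allocation of a resource among $K$ strategic agents over $T$ rounds. The planner has no money and no prior, but can audit the recipient after an allocation. Dai, Blanchard and Jaillet showed that logarithmically many audits support *one* nearly efficient equilibrium when the agents know each other's utility distributions. For *all* equilibria, their bound on regret plus audits is $O(K\sqrt T)$.

We reduce this bound to $O(K\log^2T)$, for arbitrary distributions that need not be known to anyone. The result follows from a guarantee that assumes no rationality. Each truthful agent obtains her first-best expected utility, up to losses that sum to $O(K\log^2T)$, even if all other agents collude against her. The main idea is to audit for *compensation*: a report is checked often enough that the expected benefit of excluding a liar repays every victim of the lie.

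We prove that the number of audits is optimal for such a guarantee, up to a factor $\log\log T$, when $\log T\le K\le T^{1/60}$. If losers can also be audited, every equilibrium has regret $O(K)$. Finally, compensation extends to every finite social choice problem with auditable types, including problems with correlated types.

## 1 Introduction

A food bank or a shared computing cluster must repeatedly decide who needs a resource most. Only the users know, and charging them is ruled out. Repetition offers a substitute for payments, because today's claim can be charged against tomorrow's allocation (Jackson and Sonnenschein, 2007; Balseiro et al., 2019; Gorokh et al., 2021). To set these charges, however, the planner must know the utility distributions.

Dai, Blanchard and Jaillet (2025) proposed replacing this knowledge by occasional audits. Their mechanism, AdaAudit, has an equilibrium with regret $K^2$ and $O(K^3c^{-1}\log T)$ audits, where $c$ is a known lower bound on some agent's utility.

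Two informational demands remain. First, the prior has moved from the planner to the agents: each agent must compute the others' true winning probabilities in order to flag bad estimates. Second, the agents must coordinate on one particular equilibrium of a long dynamic game. The fixed-probability mechanism in the same paper makes neither demand, but it needs about $\sqrt T$ audits for regret $\sqrt T$. This raises the following question.

> ***(Q): If nobody knows the distributions and the planner cannot select the equilibrium, can polylogarithmically many audits still deliver first-best welfare up to a polylogarithmic loss?***

Some verification is necessary. Without audits, the constant utility profiles $(1,2/3)$ and $(1/2,2/3)$ induce the same equilibria, although their efficient allocations are opposite. Deterrence is also hard to rely on. The threat of exclusion works only if an agent expects a valuable future, and that expectation depends on her beliefs and on the equilibrium.

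We answer (Q) positively by looking at the victims of a lie. Excluding a liar benefits the agents from whom he could take the resource. With suitable audit probabilities, this benefit pays for the harm in expectation, so it no longer matters whether he is deterred.

### 1.1 Setup: Allocation with Audits and without Common Knowledge

In each round, agents draw independent utilities in $[0,1]$ from their own fixed distributions and submit reports. The planner irrevocably allocates one item and may then audit the recipient to learn her utility. We measure the welfare regret $\mathfrak R_T$ and the expected number of audits $\mathfrak B_T$. This is the perfect-audit model of Dai et al. (2025), without the lower bound $c$ and without common knowledge of the distributions.

### 1.2 Our Contributions

| Mechanism | Who knows the distributions | Equilibria covered | Regret | Audits |
|---|---|---|---|---|
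| Blanchard and Jaillet (2024), fixed $K$ | everyone | one | $O(\sqrt T)$ | $0$ |
| AdaAudit (Dai et al., 2025) | the agents | one | $K^2$ | $O(K^3c^{-1}\log T)$ |
| Fixed probability $p$ (Dai et al., 2025) | nobody | all | $K^2/p$ | $pT$ |
| **Theorem 2** | **nobody** | **all** | $O(K\log^2T)$ | $O(K\log^2T)$ |
| **Theorem 8** (losers auditable) | **nobody** | **all** | $O(K)$ | $O(K\log^2T)$ |

- **Efficiency in Every Equilibrium.** Under our mechanism, CompAudit, truthful reporting secures an agent nearly her first-best utility against arbitrary opponents (Theorem 2). Hence every Nash equilibrium is nearly efficient, and no coalition gains much by lying.
- **Estimation That Cannot Be Inflated.** The audit probability of a report depends only on how rare it is for its author. We estimate this from verified utilities alone, so no flagging is needed.
- **Hardness.** Any mechanism with such a guarantee needs $\Omega(K\log T\cdot\min\{K,\log T/\log\log T\})$ audits, even if it knows the distributions (Theorem 7).
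- **General Social Choice.** Any social choice function on finite type spaces can be guaranteed with $O(\log T)$ loss and audits (Theorem 9). The constants depend on $K$ and on the least probability of a type profile.

For fixed $K$ and $c$, the selected equilibrium of AdaAudit has a better dependence on $T$ than Theorem 2. Our improvement, from polynomial to polylogarithmic, concerns what the planner can promise without that selection and without informed agents.

## 2 Related Literature

### 2.1 Non-Monetary Allocation and Guaranteed Utilities

With known distributions, the linking mechanisms of Jackson and Sonnenschein (2007) make all equilibria asymptotically efficient. Escobar and Toikka (2013) treat Markov types. Promised-utility mechanisms give convergence rates (Balseiro et al., 2019). For generic discrete distributions, the best regret without audits is of order $\sqrt T$ (Blanchard and Jaillet, 2024).

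The step from individual guarantees to all equilibria (Lemma 1) is not new. It appears in the work on linking and is developed systematically by Csóka (2021) and Csóka et al. (2024). Their Guaranteed Utility Mechanism makes each agent pay for the externality of her report, in money or in a virtual account. Lin et al. (2026) apply this idea to scheduling. Csóka (2025) elicits the distributions from the agents and guarantees a fair floor, which can lie a constant factor below the first best, with error $\tilde O(\sqrt T)$.

We share the goal of compensating externalities. Our compensation is a rare exclusion triggered by an audit, and CompAudit never computes an externality.

### 2.2 Costly State Verification

Costly verification goes back to Townsend (1979). Ben-Porath et al. (2014) and Mylovanov and Zapechelnyuk (2017) study one-shot allocation without money and with known priors.

The closest work is Dai et al. (2025). From it we take the model, the permanent exclusion of detected liars, and audit rates inversely proportional to the remaining time. Their rates are calibrated to the liar's future utility. Ours are calibrated to what his absence is worth to the others.

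## 3 Setup: Prior-Free Allocation against Arbitrary Opponents

**Notation.** Let $[K]=\{1,\dots,K\}$ and $y^+=\max\{y,0\}$. We assume $2\le K\le T$. Ties are broken by index: $(y,j)\succ(x,i)$ means that $y>x$, or that $y=x$ and $j>i$. For a sum $X$ of independent indicators, we use the Chernoff bounds
$$
\Pr\{X\ge2\lambda\}\le e^{-\lambda/3}\ \text{ if }\mathbb EX\le\lambda,
\qquad
\Pr\{X\le\lambda/2\}\le e^{-\lambda/8}\ \text{ if }\mathbb EX\ge\lambda. \tag{1}
$$

### 3.1 Repeated Allocation with Audits

Agent $i$ has an arbitrary distribution $\mathcal U_i$ on $[0,1]$. The planner knows only $K$ and $T$. Round $t$ has three steps.

1. Each agent $i$ privately observes $u_{t,i}\sim\mathcal U_i$, independent of the past and of the other agents' utilities. She reports $v_{t,i}\in[0,1]$.
2. The planner gives the item to an agent $i_t$, or to nobody.
3. The planner chooses $o_t\in\{0,1\}$ and observes $u_{t,i_t}$ if $o_t=1$.

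Let $\mathcal F_t$ contain everything before round $t$: all past utilities and actions, any initial information about the distributions, and all the agents' random seeds. A strategy may make $v_{t,i}$ any measurable function of $\mathcal F_t$ and $u_{t,i}$. Colluding agents may therefore share randomness and communicate freely between rounds. As in Dai et al. (2025), they do not see each other's current utilities.

### 3.2 Objectives of the Planner

Agent $i$'s first-best utility per round is
$$
\mu_i=\mathbb E\big[u_i\mathbb 1[(u_i,i)\succ(u_j,j)\ \forall j\ne i]\big].
$$
For a joint strategy $\pi$, define
$$
V_i(\pi)=\mathbb E\sum_tu_{t,i}\mathbb 1[i_t=i],\qquad
\mathfrak R_T(\pi)=\sum_i\big(T\mu_i-V_i(\pi)\big)\ge0,\qquad
\mathfrak B_T(\pi)=\mathbb E\sum_to_t .
$$

**Definition 1 (Safety).** A mechanism is *$\varepsilon$-safe* if, for all distributions, there are $\varepsilon_1,\dots,\varepsilon_K\ge0$ with $\sum_i\varepsilon_i\le\varepsilon$ such that
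$$
V_i(\mathrm{truth}_i,\pi_{-i})\ge T\mu_i-\varepsilon_i\qquad\text{for all }i\text{ and all }\pi_{-i}.
$$

### 3.3 Game-Theoretic Consequences

To define equilibria, let the profile $(\mathcal U_i)_i$ be drawn from any prior, about which agents receive arbitrary signals. Utilities and regret are then averaged over this prior. A joint strategy, possibly correlated, is a *$\Delta$-equilibrium* if no unilateral deviation gains more than $\Delta$ ex ante. The case $\Delta=0$ includes all Bayes–Nash, perfect Bayesian and coarse correlated equilibria.

**Lemma 1 (Safety Implies Efficiency).** *Under an $\varepsilon$-safe mechanism, every $\Delta$-equilibrium has regret at most $\varepsilon+K\Delta$. Moreover, no coalition can raise its total utility by more than $\varepsilon$ by deviating from the truthful profile.*

*Proof.* Each agent can deviate to the truth, so her equilibrium utility is at least $\mathbb E[T\mu_i-\varepsilon_i]-\Delta$. Summing over agents gives the first claim.

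For the second, let $S$ be a coalition. Total welfare is at most $T\sum_i\mu_i$, and the outsiders keep their guarantees. So $S$ obtains at most $\sum_{i\in S}T\mu_i+\sum_{i\notin S}\varepsilon_i$. Under truthful play it obtains at least $\sum_{i\in S}(T\mu_i-\varepsilon_i)$. ∎

## 4 A Safe Mechanism without Priors

### 4.1 Warm-Up: Audits That Compensate

We first give the intuition. Suppose agent $i$ always has utility $x$, and agent $j$ exceeds $x$ with probability $q$. A lie by $j$ costs $i$ at most one item. If $j$ is excluded with $N$ rounds left, $i$ gains about $Nq$ items. An audit probability of $1/(Nq)$ therefore makes the lie harmless to $i$ in expectation.

A report $v$ harms only victims with $x\le v$, and for each of them $q\ge\mathcal U_j([v,1])$. So the single audit probability
$$
p\approx\frac1{N\cdot\mathcal U_j([v,1])} \tag{2}
$$
compensates all victims at once. It is also cheap. For a truthful agent, the tail probability in (2) is stochastically at least uniform. Her expected audit rate is then $O(\log T/N)$, which sums to $O(\log^2T)$.

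### 4.2 The CompAudit Mechanism and Main Result

Set
$$
h=1+\ln T,\qquad m=\lceil24\ln T\rceil,\qquad B=\lceil120h^2\rceil,\qquad N_t=T-t+1 .
$$
Each agent $j$ has a *clock* $s_j$ and a *ledger* of pairs (clock reading, audited utility). Let $\tau_j(v)$ be the least $s$ such that her ledger has at least $m$ entries $(s',w)$ with $s'\le s$ and $w\ge v$. Set $\tau_j(v)=\infty$ if there is no such $s$.

> **Algorithm 1: CompAudit.** Start with alive set $\mathcal A_1=[K]$, zero clocks and empty ledgers. In round $t$:
>
> 1. Collect reports. For each alive $j$, set
> $$p_{t,j}=\min\Big\{1,\ \frac{12\,\tau_j(v_{t,j})}{mN_t}\Big\}.$$
> 2. Draw independent uniform variables $\zeta_{t,j}\in[0,1]$. An alive agent $j$ is *called* if $\zeta_{t,j}\le p_{t,j}$.
> 3. An alive agent has a *turn* if no agent of smaller index is called. Advance by one the clock of each agent who has a turn.
> 4. If nobody is called, allocate to the alive agent with the highest report, if there is one.
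> 5. Otherwise, allocate to the called agent $j$ of smallest index, audit her, and add $(s_j,u_{t,j})$ to her ledger. Eliminate her permanently if $v_{t,j}>u_{t,j}$ or if her ledger now has $B$ entries.

**Theorem 2 (Main Theorem).** *CompAudit makes at most $KB$ audits on every path and is $20KB$-safe. Consequently, for all distributions and all information structures, every equilibrium $\pi$ satisfies*
$$
\mathfrak R_T(\pi)\le20KB=O(K\log^2T),\qquad \mathfrak B_T(\pi)\le KB=O(K\log^2T).
$$
*Truthful reporting is a $20KB$-equilibrium, even against coalitions that can make side payments.*

**Existence of exact equilibria.** Suppose the planner rounds reports and audit outcomes down to multiples of $1/T$. Theorem 2 applies to the rounded utilities, so the regret bound grows by at most $1$. If the distributions are common knowledge, a perfect Bayesian equilibrium then exists by backward induction over the finitely many public histories. Indeed, each stage is a Bayesian game with independent types, finitely many actions and bounded payoffs, and such games have equilibria (Milgrom and Weber, 1985).

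### 4.3 Verified Ledgers for Online Estimation

The ratio $m/\tau_j(v)$ estimates the tail probability in (2). Three features protect the mechanism from manipulation.

- The ledger holds only true utilities. An agent can hide high utilities, which raises her audit probability, but she cannot invent them.
- Time is measured in the agent's own turns. Opponents who occupy the auditor therefore do not distort her estimate.
- A called agent receives the item even if her report is not the highest. An accomplice therefore cannot shield a liar by outbidding him.

## 5 Analysis: A Potential for Each Victim

Section 5.1 shows that the ledgers behave as intended. Section 5.2 proves that exclusions repay a victim at each fixed utility level. Section 5.3 integrates over levels and sums over agents.

### 5.1 Accuracy of the Ledgers

Whether $j$ has a turn in round $t$ is determined by $\mathcal F_t$ and $(u_{t,k},\zeta_{t,k})_{k<j}$, and $u_{t,j}$ is independent of these variables. By Doob's optional skipping theorem, **the utilities at $j$'s successive turns are i.i.d. with law $\mathcal U_j$, under every joint strategy.** We continue this sequence with fresh samples after her last turn.

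**Lemma 3 (Ledgers Cannot Be Inflated).** *Fix any joint strategy, an agent $j$ and an upward-closed set $H\subseteq[0,1]$. Let $q=\mathcal U_j(H)$. There are decreasing events $G_t\in\mathcal F_t$ with $\Pr(G_T^c)\le T^{-4}$ such that, on $G_t$,*
$$
v_{t,j}\in H\ \text{ and }\ p_{t,j}<1\quad\Longrightarrow\quad N_t\,q\,p_{t,j}\ge6 .
$$

*Proof.* Consider the turns of $j$ before round $t$ whose clock reading is at most $m/(2q)$. Let $G_t$ be the event that fewer than $m$ of them have utility in $H$. If $q=0$, then $G_t$ holds almost surely and every report in $H$ has $p_{t,j}=1$. If $q>0$, then (1) gives $\Pr(G_T^c)\le e^{-m/6}\le T^{-4}$.

Let $v\in H$. Every ledger entry with value at least $v$ is a true utility in $H$. Hence $\tau_j(v)>m/(2q)$ on $G_t$, and the implication follows. ∎

**Lemma 4 (Truthful Agents Survive).** *Whatever the others do, a truthful agent is eliminated with probability at most $T^{-4}$.*

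A truthful agent can be eliminated only by reaching $B$ audits. Appendix A bounds this probability.

### 5.2 Exclusions Repay the Victim

Fix any joint strategy, an agent $i$ and a number $x\in[0,1]$. For $j\ne i$, let
$$
H_j=\{y:(y,j)\succ(x,i)\},\qquad q_j=\mathcal U_j(H_j).
$$
Write $J_t=\mathcal A_t\setminus\{i\}$ for the alive opponents, and define
$$
Y_t(x)=\mathbb 1[\text{no }j\in J_t\text{ is called or reports in }H_j].
$$
If $i$ is alive and reports $x$, then $Y_t(x)=1$ ensures that she receives the item. Next define
$$
\Pi_t=\prod_{j\in J_t}(1-q_j),\qquad Q_t=\sum_{j\in J_t}q_j,\qquad b_t=KB+1-\sum_{s<t}o_s\ \ge1 .
$$
Our potential is
$$
\Phi_t=N_t\Pi_t-6\,b_t\,e^{-Q_t/2}.
$$
The first term counts the expected future wins of level $x$ against truthful survivors. The second is a reserve for items diverted by future audits. The exponent $1/2$ makes the reserve grow more slowly than the first term when an opponent is eliminated.

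From now on, $G_t$ denotes the intersection of the events of Lemma 3 for the pairs $(j,H_j)$, $j\ne i$.

**Lemma 5 (Compensation).** *On $G_t$, we have $\mathbb E[Y_t(x)+\Phi_{t+1}^+\mid\mathcal F_t]\ge\Phi_t^+$.*

*Proof.* All probabilities are conditional on $\mathcal F_t$. Under this conditioning, the triples $(u_{t,j},v_{t,j},\zeta_{t,j})$ are independent across agents.

The claim is trivial if $\Phi_t\le0$, so assume $\Phi_t>0$. Then $q_j<1$ for all $j\in J_t$. Write $N=N_t$, $\omega=e^{-Q_t/2}$ and $W_j=\Pi_t/(1-q_j)$. We have
$$
\Pi_t\le\omega,\qquad W_j\le e^{1-Q_t}\le3\omega,\qquad 6b_t\omega<N\Pi_t . \tag{3}
$$
In particular, $N>6$.

**The value of an elimination.** At most one agent is eliminated in a round. If it is $j\in J_t$, then $\Pi_{t+1}=\Pi_t+q_jW_j$. Using (3) and $e^{q/2}-1\le q/(2(1-q))$, we also get
$$
6b_t\big(e^{-Q_{t+1}/2}-\omega\big)=6b_t\omega\big(e^{q_j/2}-1\big)\le\tfrac N2\,q_jW_j .
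$$
Now $b_{t+1}=b_t-o_t$, $e^{-Q_{t+1}/2}\ge\omega$ and $N-1-N/2\ge N/3$. So on every path,
$$
\Phi_{t+1}-\Phi_t\ge-\Pi_t+6\omega\,o_t+\frac N3\sum_{j\in J_t}q_jW_j\,\mathbb 1[j\text{ is eliminated in round }t]. \tag{4}
$$

Let $a=\Pr\{o_t=1\}$. If $a>1/2$, the right side of (4) has nonnegative mean by (3), and we are done. So assume $a\le1/2$. Let $\alpha_j$ be the probability that $j$ is called. Since $1-a=\prod_{j\in\mathcal A_t}(1-\alpha_j)$, we have $\sum_j\alpha_j\le-\ln(1-a)\le2a$.

**The harm.** Let $L_j$ be the event $\{u_{t,j}\notin H_j,\ v_{t,j}\in H_j,\ p_{t,j}<1\}$, and let $\ell_j=\Pr(L_j)$. With probability $\Pi_t$, no $j\in J_t$ has utility in $H_j$. In that case $Y_t(x)=0$ requires that some $j$ is called or that some $L_j$ occurs. A union bound and independence give
$$
\mathbb E\,Y_t(x)\ge\Pi_t-\sum_{j\in J_t}W_j(\alpha_j+\ell_j)\ge\Pi_t-6\omega a-\sum_{j\in J_t}W_j\ell_j . \tag{5}
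$$

**The repayment.** On $L_j$ we have $v_{t,j}>u_{t,j}$, so $j$ is eliminated if she alone is called. Independently of her variables, nobody else is called with probability at least $1-a\ge1/2$. By Lemma 3, her probability $\kappa_j$ of elimination in this round satisfies
$$
Nq_j\kappa_j\ge\tfrac12\,\mathbb E\big[\mathbb 1[L_j]\,Nq_jp_{t,j}\big]\ge3\ell_j .
$$
Thus (4) gives $\mathbb E[\Phi_{t+1}]-\Phi_t\ge-\Pi_t+6\omega a+\sum_jW_j\ell_j$. Adding (5) and using $\Phi_{t+1}^+\ge\Phi_{t+1}$ proves the lemma. ∎

### 5.3 Summing the Losses (Proving Theorem 2)

Write $\Pi^{i,x}$ and $Q^{i,x}$ for the initial values $\Pi_1$ and $Q_1$. The next lemma shows that the reserves of all agents add up to only $O(KB)$.

**Lemma 6.** $\displaystyle\sum_i\int e^{-Q^{i,x}/2}\,d\mathcal U_i(x)\le2\sqrt e$.

*Proof.* Let $\nu$ be the sum over $i$ of the laws of $(u_i,i)$, and let $S(z)=\nu\{z':z'\succeq z\}$. Then $Q^{i,x}\ge S(x,i)-1$.

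The set $\{S\le y\}$ is upward closed. If nonempty, it is a countable increasing union of sets $\{z'\succeq z\}$ of measure at most $y$. Hence $\nu\{S\le y\}\le y$, and
$$
\int e^{-S/2}\,d\nu=\int_0^\infty\tfrac12e^{-y/2}\,\nu\{S\le y\}\,dy\le2 .\qquad∎
$$

*Proof of Theorem 2.* Each agent is audited at most $B$ times, which gives the audit bound.

Let $i$ be truthful, let the others be arbitrary, and fix $x$. Let $\sigma$ be the first $t\le T$ at which $G_t$ fails, with $\sigma=T+1$ if there is none. Summing Lemma 5 up to this stopping time gives
$$
\mathbb E\sum_{t<\sigma}Y_t(x)+\mathbb E\,\Phi_\sigma^+\ge\Phi_1 .
$$
Since $\Phi_{T+1}<0$, we have $\Phi_\sigma^+\le T\,\mathbb 1[\sigma\le T]$. By Lemma 3,
$$
\mathbb E\sum_{t=1}^TY_t(x)\ge T\,\Pi^{i,x}-6(KB+1)e^{-Q^{i,x}/2}-(K-1)T^{-3}. \tag{6}
$$

The random function $Y_t(\cdot)$ is determined by $\mathcal F_t$ and the other agents' current utilities and coins. It is therefore independent of $u_{t,i}$. While alive, $i$ receives the item whenever $Y_t(u_{t,i})=1$. Lemma 4 then gives
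$$
V_i\ge\int x\;\mathbb E\sum_tY_t(x)\;d\mathcal U_i(x)-T^{-3}.
$$
Insert (6), and use $x\le1$ and $\int x\,\Pi^{i,x}\,d\mathcal U_i(x)=\mu_i$. We obtain $V_i\ge T\mu_i-\varepsilon_i$, where
$$
\varepsilon_i=6(KB+1)\int e^{-Q^{i,x}/2}\,d\mathcal U_i(x)+KT^{-3}.
$$
This quantity does not depend on the opponents' strategies. By Lemma 6 and $KB\ge240$,
$$
\sum_i\varepsilon_i\le12\sqrt e\,(KB+1)+\tfrac12\le20KB .
$$
Lemma 1 gives the remaining claims. ∎

## 6 Hardness Results and Robustness Guarantees

### 6.1 Hardness: The Second Logarithm Is Nearly Unavoidable

Rule (2) spends $\log T$ audits on each of $\log T$ scales of each agent's distribution. When different victims sit at different scales, essentially all of these audits are needed.

**Theorem 7 (Audits Needed for Safety).** *Let $T$ be sufficiently large and $2\le K\le T^{1/60}$. There are finitely supported distributions with the following property. Take any mechanism. It may know the distributions, use arbitrary messages, and audit the current utilities of any agents after each allocation. Let $\pi$ be a strategy profile in which each $\pi_i$ secures at least $T\mu_i-T^{1/60}$ against all strategies of the others. Then*
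$$
\mathfrak B_T(\pi)=\Omega\Big(K\log T\cdot\min\Big\{K,\frac{\log T}{\log\log T}\Big\}\Big).
$$

The proof is in Appendix B. For $\log T\le K\le T^{1/60}$, the bound matches Theorem 2 up to a factor $\log\log T$, even though it allows polynomially large losses.

### 6.2 Constant Regret When Losers Can Be Audited

CompAudit loses welfare because it must allocate the item to an agent in order to audit her. Suppose instead that any agent's current utility can be audited after the allocation. Modify Algorithm 1 so that the highest alive report always wins, every alive agent has a turn in every round, and all called agents are audited. The ledger and elimination rules are unchanged.

**Theorem 8.** *The modified mechanism makes at most $KB$ audits and is $21K$-safe. In particular, every equilibrium has regret at most $21K$.*

The proof is in Appendix C.

### 6.3 Compensation in General Social Choice Problems

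In public decisions, matching or combinatorial allocation, excluding a liar need not help his victims. The planner can still compensate them, by running the detected lie in reverse.

Let $X$ be a finite outcome set. Agent $i$ has a finite type set $\Theta_i$ and utility $u_i(x,\theta_i)\in[0,1]$. Type profiles $\theta_t$ are i.i.d. over rounds with an unknown law $D$, which may be **arbitrarily correlated across agents**. The planner knows only that each profile in the support has probability at least $\eta$.

After choosing the outcome, the planner may audit any agents to learn their current types. Untruthful agents may see **the entire current profile** before reporting. For a social choice function $f:\prod_i\Theta_i\to\Delta(X)$, let $\mu_i(f)=\mathbb E_D\,u_i(f(\theta),\theta_i)$.

**Theorem 9 (General Social Choice).** *For every $f$, there is a mechanism without transfers that makes $O(K^2\eta^{-1}\log T)$ audits in expectation under all strategies, and under which*
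$$
\big|V_i(\mathrm{truth}_i,\pi_{-i})-T\mu_i(f)\big|=O(K\eta^{-1}\log T)\qquad\text{for all }i\text{ and }\pi_{-i}.
$$
*If $f$ maximizes welfare, every equilibrium has regret $O(K^2\eta^{-1}\log T)$.*

The proof is in Appendix D. If $\eta$ is unknown, the planner can use $1/\ln T$ in its place. This gives $O(K^2\log^2T)$ regret and audits for each fixed $D$ and all large $T$.

## 7 Conclusion and Future Research

Polylogarithmically many audits make every equilibrium nearly efficient, with no money and no knowledge of the distributions on either side. An agent needs no model of her opponents, since reporting truthfully already secures nearly her first-best utility.

Three questions remain. First, is $T$-independent loss possible for a safe mechanism that audits only winners, polylogarithmically often? Second, do $O(\log T)$ audits suffice for fixed $K$, uniformly over distributions? Theorem 7 allows this. It also concerns only mechanisms with individual guarantees, which is stronger than having only efficient equilibria. Third, our guarantees hold in expectation and use exact audits. We do not treat risk-averse agents or noisy audits.

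## Appendix A: Truthful Agents Survive (Lemma 4)

Let $i$ be truthful. Write $u_{t,i}=g(\xi_t)$, where $g$ is nonincreasing and the $\xi_t$ are independent uniforms on $(0,1)$. Let $\xi^{(s)}$ be the uniform variable at her $s$-th turn. As in Section 5.1, the $\xi^{(s)}$ are i.i.d.

For every $v$, each of her first $m$ turns with utility at least $v$ is audited. Indeed, at such a turn the ledger has fewer than $m$ entries at least as large as her report, so her audit probability is $1$. Thus $\tau_i(v)$ is the clock reading of her $m$-th past turn with utility at least $v$, whenever that turn exists.

**Audits with $\tau_i=\infty$.** Such an audit at turn $s$ requires that fewer than $m$ of $\xi^{(1)},\dots,\xi^{(s-1)}$ are below $\xi^{(s)}$. Sequential ranks of i.i.d. uniforms are independent (Rényi's theorem). So these events are independent, with probabilities $\min\{1,m/s\}$. Their expected number over $s\le T$ is at most $mh\le24h^2$. By (1), fewer than $48h^2$ occur, except with probability $e^{-8h^2}$.

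**Audits with $\tau_i<\infty$.** Let $r_s=\lceil2m/\xi^{(s)}\rceil\le3m/\xi^{(s)}$, and condition on $\xi^{(s)}$. If $r_s\ge s$, a finite value of $\tau_i$ at turn $s$ is automatically at most $r_s$. If $r_s<s$, the number of $\xi^{(1)},\dots,\xi^{(r_s)}$ below $\xi^{(s)}$ is binomial with mean at least $2m$. By (1), it is at least $m$ except with probability $e^{-m/4}\le T^{-6}$, and then again $\tau_i\le r_s$.

So, except with probability $T^{-5}$, every audit of this kind occurs in a round with $\zeta_{t,i}\,\xi_t\le36/N_t$. These events are independent over $t$. For $y\le1$ we have $\Pr\{\zeta\xi\le y\}=y(1+\ln(1/y))$, so each has probability at most $36h/N_t$. Their expected number is at most $36h^2$. By (1), fewer than $72h^2$ occur, except with probability $e^{-12h^2}$.

Since $h^2\ge4\ln T$, the agent has fewer than $120h^2\le B$ audits except with probability $T^{-32}+T^{-5}+T^{-48}\le T^{-4}$. ∎

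## Appendix B: Lower Bound on the Number of Audits (Theorem 7)

**The instance.** Let $R=T^{1/60}$. Let $L$ be the largest integer with $L\le K/2$ and $(4L)^L\le R$. Then $L=\Theta(\min\{K,\log T/\log\log T\})$. For $l\in[L]$, set
$$
\Lambda=4L,\qquad x_l=\Lambda^{l-L},\qquad q_l=\frac{\Lambda^{-l-L-1}}K,\qquad \beta=q_lx_l=\frac{\Lambda^{-2L-1}}K\ge R^{-4}.
$$
There are two kinds of agents.

- Agent $l\le L$ is a *specialist*. Her utility is $x_l/2$ with probability $1/\Lambda$, and $0$ otherwise.
- Agent $j>L$ is a *generalist*. With probability $q_l$ he is at *level $l$*, with utility $x_l(1-j/(4K))$. His utility is $0$ with the remaining probability $q_0\ge1/2$.

A positive utility differs from every other agent's utility by at least $x_1/(4K)\ge1/(4R^2)$. Let $M$ count the rounds with an inefficient allocation. The regret of $\pi$ is at most $KR$, so $\mathbb EM\le4R^4$.

Fix a generalist $j$, a level $l$, and a power of two $n\in[\sqrt T,T/2]$. Let $I=(T-2n,T-n]$. Let $A$ count the rounds of $I$ in which $j$ is at level $l$ and is audited. We show that $\mathbb EA\ge1/70$. Different triples $(j,l,n)$ count different audits, and there are $\Omega(KL\log T)$ triples, so this proves the theorem.

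**How much compensation is available.** Give weight $w_k=2/\Lambda$ to each specialist other than $l$, and weight $1$ to all other agents. In this instance, $u_k>u_{k'}$ implies $w_ku_k\ge w_{k'}u_{k'}$. Define
$$
\bar Z(u)=\max_{k\ne j}w_ku_k,\qquad Z^*(u)=\bar Z(u)\,\mathbb 1\big[u_j<\max_{k\ne j}u_k\big].
$$
Then $Z^*$ is the weighted utility of $j$'s opponents under the efficient allocation, so $\mathbb EZ^*=\sum_{k\ne j}w_k\mu_k$.

A generalist has level at least $l'$ with probability at most $2q_{l'}$. Therefore
$$
\gamma:=\mathbb E[\bar Z-Z^*]\le\sum_{k\ne j}\mathbb E\big[w_ku_k\mathbb 1[u_j>u_k]\big]\le\frac\beta\Lambda\Big(1+\frac{2L}\Lambda\Big)+K(2q_1)^2\le\frac{2\beta}\Lambda .
$$

**The deviation.** Let $\delta=q_ln^{-2/3}$. In each round of $I$ in which his utility is $0$, agent $j$ pretends to be at level $l$ with probability $\delta/q_0$. He runs $\pi_j$ on the pretended utilities. Let $\tilde u_t$ be the pretended profile.

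Pretending never increases $Z^*$. It lowers $Z^*$ by $x_l/2$ when specialist $l$ is the only opponent with positive utility, which has probability at least $1/(2\Lambda)$. So for $t\in I$,
$$
\mathbb EZ^*(\tilde u_t)\le\mathbb EZ^*-d,\qquad\text{where } d=\frac{\beta n^{-2/3}}{4\Lambda}.
$$
Note that $\gamma\le8n^{2/3}d$ and $dn\ge R^5/4$.

**Change of measure.** Let $\tilde P$ be the law of play under $\pi$ when the true utilities are distributed as $(\tilde u_t)_t$. Its log-likelihood ratio against the original law is at most
$$
\sum_{t\in I}\delta\Big(\frac{\mathbb 1[j\text{ is at level }l]}{q_l}-\frac{\mathbb 1[j\text{ has utility }0]}{q_0}\Big).
$$
Under $\tilde P$ the terms are independent, lie in $[-n^{-2/3},n^{-2/3}]$, and have mean at most $2n^{-4/3}$. By Hoeffding's inequality, the likelihood ratio exceeds $2$ with $\tilde P$-probability $\exp(-\Omega(n^{1/3}))$. Since $M,A\le T$,
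$$
\tilde{\mathbb E}M\le2\,\mathbb EM+o(1),\qquad \tilde{\mathbb E}A\le2\,\mathbb EA+o(1), \tag{7}
$$
uniformly in $(K,j,l,n)$.

**The probability of detection.** Let $\sigma$ be the first round in which $j$ is audited while pretending, and let $\rho=\Pr\{\sigma<\infty\}$. Under $\tilde P$, independently mark each round of $I$ in which $j$ is at level $l$, with probability $\delta/(q_l+\delta)$. Treating the marked rounds as the pretended ones couples the two processes through the allocation of round $\sigma$. Under $\tilde P$ the marks do not affect play. Hence
$$
\rho\le n^{-2/3}\,\tilde{\mathbb E}A . \tag{8}
$$

Let $Z_t$ be the opponents' realized weighted utility under the deviation. For $t\le\sigma$, it is at most $Z^*(\tilde u_t)$, plus $1$ if the allocation is inefficient for $\tilde u_t$. For $t>\sigma$, it is at most $\bar Z(u_t)$, and this case occurs only in the last $2n$ rounds. The event $\{t\le\sigma\}$ is independent of $(u_t,\tilde u_t)$. Therefore
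$$
\mathbb E\sum_tZ_t\le T\,\mathbb EZ^*-dn(1-\rho)+\tilde{\mathbb E}M+2n\gamma\rho .
$$
By the opponents' guarantees, the left side is at least $T\,\mathbb EZ^*-KR$. For large $T$, (7) gives $KR+\tilde{\mathbb E}M\le R^2+8R^4+1\le dn/2$. It follows that
$$
dn/2\le\rho\,(dn+2n\gamma)\le17\,n^{2/3}\rho\,dn .
$$
With (8), this gives $\tilde{\mathbb E}A\ge1/34$. Then (7) gives $\mathbb EA\ge1/70$ for large $T$. ∎

## Appendix C: Auditing Losers (Theorem 8)

Lemmas 3 and 4 hold with the same proofs. Redefine $Y_t(x)$ as the indicator that no $j\in J_t$ reports in $H_j$, and set $b_t=1+|J_t|$. We check Lemma 5 when $\Phi_t>0$, in which case (3) still holds.

Let $S\subseteq J_t$ be the set of opponents eliminated in round $t$, and put $r=\prod_{j\in S}(1-q_j)^{-1}-1$. Then
$$
\Pi_{t+1}-\Pi_t=r\,\Pi_t\ge\sum_{j\in S}q_jW_j,\qquad e^{\sum_{j\in S}q_j/2}-1\le\sqrt{1+r}-1\le r/2 .
$$
The derivation of (4) now gives
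$$
\Phi_{t+1}-\Phi_t\ge-\Pi_t+6\omega|S|+\frac N3\sum_{j\in S}q_jW_j .
$$
An over-report with $p_{t,j}=1$ leads to certain elimination. So $\mathbb EY_t(x)\ge\Pi_t-\sum_jW_j(\kappa_j+\ell_j)$. Lemma 3 gives $Nq_j\kappa_j\ge6\ell_j$, and (3) gives $W_j\le3\omega$. Adding the two bounds proves Lemma 5.

The proof of Theorem 2 now applies with $b_1=K$. It yields $\sum_i\varepsilon_i\le12\sqrt e\,K+\frac12\le21K$. ∎

## Appendix D: General Social Choice (Theorem 9)

Let $r=\lceil24\eta^{-1}\ln T\rceil$. If $r\ge T$ the claim is trivial, so assume $r<T$. A *full audit* consists of $K$ audits and reveals $\theta_t$. We extend $u_i$ linearly to signed measures on $X$.

**The mechanism.** Maintain an alive set $\mathcal A$ and a rule $g:\Theta_{\mathcal A}\to\Delta(X)$, initially $[K]$ and $f$. A round $t\le T-r$ is *regular* unless it is one of the repair rounds defined below. In all other rounds the outcome is arbitrary.

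In a regular round, collect reports $v\in\Theta_{\mathcal A}$ and draw the outcome from $g(v)$. Call $v$ *familiar* if it is the restriction of a previously audited profile. Make a full audit with probability $p_t=4/(\eta(T-t))\le1$ if $v$ is familiar, and with probability $1$ otherwise.

Suppose the audit reveals $a:=\theta_{t,\mathcal A}\ne v$. Then start a *repair*.

1. Let $\mathcal A'=\{k\in\mathcal A:a_k=v_k\}$, and let $z_0$ be the common restriction of $a$ and $v$ to $\mathcal A'$.
2. Set $\delta=\eta/4$ if $v$ was familiar, and $\delta=0$ otherwise.
3. Make full audits in the next $r$ rounds. Let $C(y)$ and $C(z)$ count the occurrences of $y\in\Theta_{\mathcal A}$ and $z\in\Theta_{\mathcal A'}$ in these rounds.
4. Replace $(\mathcal A,g)$ by $(\mathcal A',g')$, where
$$
g'(z)=\sum_{y:\,y_{\mathcal A'}=z}\frac{C(y)}{C(z)}\,g(y)+\mathbb 1[z=z_0]\,\frac{\delta(r+1)}{C(z_0)+1}\big(g(a)-g(v)\big). \tag{9}
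$$
Where (9) is undefined or is not a probability distribution, use an arbitrary outcome.

The first term of (9) simulates the excluded agents. The second reverses their lie.

**A repair is nearly unbiased.** Let $i$ be truthful, so that $i\in\mathcal A'$. Condition on everything through the triggering audit, and let $\Delta_i=u_i(g(a),a_i)-u_i(g(v),a_i)$. We claim that
$$
\big|\mathbb E\,\mu_i(g')-\mu_i(g)-\delta\Delta_i\big|\le2/T . \tag{10}
$$

Let $\tilde g$ be the signed rule given by (9), with $C(y)/C(z)$ replaced by the true conditional probability $D(y\mid z)$ when $C(z)=0$. Given any positive value of $C(z)$, the ratio $C(y)/C(z)$ has mean $D(y\mid z)$. Since $C(z_0)$ is binomial,
$$
D(z_0)\;\mathbb E\frac{r+1}{C(z_0)+1}=1-(1-D(z_0))^{r+1}.
$$
As $D(z_0)\ge\eta$, the mean $\mathbb E\,\mu_i(\tilde g)$ is within $e^{-\eta r}\le1/T$ of $\mu_i(g)+\delta\Delta_i$.

Let $\mathcal E$ be the event that $C(y)\ge\eta r/2$ for every $y$ of positive probability. There are at most $1/\eta\le T$ such $y$, so (1) gives $\Pr(\mathcal E^c)\le Te^{-\eta r/8}\le T^{-2}$.

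A familiar $v$ has positive probability. So on $\mathcal E$ we have $C(v)\ge\delta(r+1)$, and the total coefficient of $g(v)$ in (9) is nonnegative. Hence $g'=\tilde g$ on the support. Off $\mathcal E$, we have $|\mu_i(g')-\mu_i(\tilde g)|\le1+\delta(r+1)\le T$. This proves (10).

**The guarantee.** Consider a regular round $t$, and let $n=T-t$. Let $g^+$ be the rule after this round and any repair it triggers. Condition on $\mathcal F_t$, $\theta_t$ and $v$, and write $a=\theta_{t,\mathcal A}$. We compare
$$
u_i(g(v),a_i)+n\,\mathbb E\,\mu_i(g^+)\qquad\text{with}\qquad u_i(g(a),a_i)+n\,\mu_i(g).
$$

- If $v=a$, they are equal.
- If $v\ne a$ is unfamiliar, a repair is certain. By (10), they differ by at most $3$.
- If $v\ne a$ is familiar, a repair has probability $p_t$. Since $p_tn\delta=1$, (10) shows that they differ by at most $2p_t$.

Given $\mathcal F_t$, the right-hand expression has mean $(n+1)\mu_i(g)$. So each regular round preserves, in expectation, the quantity
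$$
(\text{utility collected by }i)+(\text{rounds remaining})\cdot\mu_i(\text{current rule}),
$$
up to three times the probability of a repair. Each other round changes this quantity by at most $1$. Every repair removes an agent, so there are at most $K$ repairs and at most $(K+1)r$ non-regular rounds. Therefore
$$
|V_i-T\mu_i(f)|\le3K+(K+1)r .
$$

**The audits.** Repairs use at most $Kr$ full audits. Familiar reports use at most $4h/\eta$ in expectation. An audit of an unfamiliar report either reveals a new profile of the support or starts a repair, so there are at most $1/\eta+K$ of these. Multiplying by $K$ gives the audit bound. The regret bound follows as in Lemma 1. ∎
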